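\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Div}{div}

\title[Quantitative rigidity of product structure]{Quantitative rigidity of Euclidean product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Sobolev map whose differential permutes the factors of a product $\R^N=\R^{n_1}\times\dots\times\R^{n_m}$ is expected to use the same permutation at almost every point. Kleiner, M\"uller, Sz\'ekelyhidi and Xie asked whether this property is stable and proved a compactness theorem for two factors of equal dimension. We prove a linear estimate for any number of factors, at most one of which is a line: the distance of a gradient field to the split matrices of bounded distortion controls its distance to those with one fixed permutation. The estimate holds in $L^p$ and in $L^p+L^q$ for exponents close to $N$, and $N$ is the only exponent which is admissible for every bound on the distortion. The starting point is a H\"older estimate which requires no bound on the distortion.
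\end{abstract}

\maketitle

\section{Introduction}

Rigidity theorems for maps between product spaces assert that a map which respects the factors infinitesimally respects them globally. Such statements arise in geometric group theory and in the theory of maps between Carnot groups~\cite{KMX}. The Euclidean model was studied by Kleiner, M\"uller, Sz\'ekelyhidi and Xie~\cite{KMSX24,KMSX26}. Suppose that $u$ is a $W^{1,2}$ map on a product domain in $\R^n\times\R^n$, $n\ge2$, and that at almost every point $Du$ is invertible and either preserves or exchanges the two factors. Then only one of the two alternatives occurs, and $u$ is a product map up to the order of its components. The conclusion is false for $n=1$, and it is false in $W^{1,p}$ for $p<2$.

The opening question of~\cite{KMSX26} also asks whether a map with an approximately split differential is approximately split. The answer given there is a compactness theorem. If a sequence is bounded in $W^{1,2n}$, its gradients approach the split matrices, and its Jacobians are bounded away from zero from above, in measure, then along a subsequence the gradients approach one of the two types. The argument uses weak continuity and gives no rate. In view of the geometric rigidity theorem of Friesecke, James and M\"uller~\cite{FJM} one would like to have an estimate for a single map which is linear in the error. In this paper we prove such an estimate.

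Let $\R^N=V_1\oplus\dots\oplus V_m$, $m\ge2$, where $V_i\cong\R^{n_i}$ is spanned by the $i$-th block of coordinates. Unless stated otherwise we assume that
\begin{equation}\label{eq:dim}
 n_i=1\quad\text{for at most one index } i\,.
\end{equation}
Let $\fS$ be the group of permutations $\sigma$ of $\{1,\dots,m\}$ with $n_{\sigma(i)}=n_i$ for all $i$. For $\sigma\in\fS$ and a given $K\ge1$ we set
\begin{gather*}
 L_\sigma=\{A\in\R^{N\times N}: AV_i\subset V_{\sigma(i)}\text{ for all }i\}\,,\\
 \cK_\sigma=\{A\in L_\sigma:|A|^N\le K\det A\}\,,\qquad
 \cK=\bigcup_{\sigma\in\fS}\cK_\sigma\,.
\end{gather*}
Thus $\cK$ is the cone of split matrices with distortion at most $K$.

\begin{theorem}\label{theo:main}
Let $\Omega=\Omega_1\times\dots\times\Omega_m$, where each $\Omega_i\subset\R^{n_i}$ is a bounded and connected Lipschitz domain, and let $K\ge1$. There are $\delta\in(0,1)$ and $c>0$ with the following property. Suppose that $N-\delta\le p<q\le N+\delta$ and that $u\in W^{1,N-\delta}(\Omega;\R^N)$, $f\in L^p(\Omega)$ and $g\in L^q(\Omega)$ satisfy
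\begin{equation*}
 \dist(Du,\cK)\le f+g\qquad\text{a.e. in }\Omega\,.
\end{equation*}
Then there are $\sigma\in\fS$ and functions $F$, $G$ such that $\dist(Du,\cK_\sigma)=F+G$ a.e. and
\begin{equation}\label{eq:mixed}
 \|F\|_{L^p(\Omega)}\le c\|f\|_{L^p(\Omega)}\,,\qquad
 \|G\|_{L^q(\Omega)}\le c\|g\|_{L^q(\Omega)}\,.
\end{equation}
In particular, whenever $|p-N|\le\delta$,
\begin{equation}\label{eq:main}
 \min_{\sigma\in\fS}\|\dist(Du,\cK_\sigma)\|_{L^p(\Omega)}\le c\|\dist(Du,\cK)\|_{L^p(\Omega)}\,.
\end{equation}
The constants $\delta$ and $c$ depend only on $n_1,\dots,n_m$, $K$ and $\Omega$.
\end{theorem}

We assume neither a bound on the energy of $u$ nor a lower bound on its Jacobian. Linear estimates of the form~\eqref{eq:main} are known for compact, disjoint and incompatible wells~\cite{CM,DS}, see also~\cite{BJ}. For two equal factors and a compact set of split matrices with positive determinant they can be combined with~\cite{KMSX26}. They do not apply to the cones $\cK_\sigma$, which are unbounded and meet at the origin. Here one has to exclude that $u$ changes its type cheaply in a region where its gradient is small. This does happen if the domain is not a product, and the estimate also fails for every $p\ne N$ if $K$ is large and $\fS$ is nontrivial. The formulation~\eqref{eq:mixed} with two separate bounds is the one established for $\SO(N)$ by Conti, Dolzmann and M\"uller~\cite{CDM}.

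The proof rests on Theorem~\ref{theo:minors} below. It involves no distortion bound and is a counterpart with a H\"older rate of the compactness theorem in~\cite{KMSX26}. The observation that products of complementary minors detect the permutation is due to~\cite{KMSX26}. We make it quantitative, up to the boundary of a cube, by the method of Haar projections of M\"uller~\cite{M99} and Lee, M\"uller and M\"uller~\cite{LMM}. In Section~\ref{sec:appl} we deduce that $u$ is close to a split map and discuss the hypotheses. We do not determine the best value of $\delta$, nor the best exponent in Theorem~\ref{theo:minors}.

\bigskip

\textit{Notation.} We write $Q=(0,1)^N$. All cubes have sides parallel to the axes, and $\langle h\rangle_R$ is the mean of $h$ over $R$. Norms and distances of matrices are Euclidean, $t_-=\max\{-t,0\}$, and $\|\cdot\|_p$ is the norm of $L^p(Q)$ unless another domain is indicated. Constants denoted by $c$ may change from line to line. If $\sigma\ne\tau$, then all matrices in $L_\sigma\cap L_\tau$ are singular, and hence $\cK\cap L_\sigma\cap L_\tau=\{0\}$. By homogeneity and compactness of the unit sphere,
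\begin{equation}\label{eq:alg1}
 |A|\le c\bigl(\dist(A,\cK)+\dist(A,L_\sigma)+\dist(A,L_\tau)\bigr)\qquad\text{if }\sigma\ne\tau\,.
\end{equation}
If $\dist(A,\cK)=\dist(A,\cK_\tau)$ for some $\tau\neq\sigma$, we can apply this together with $\dist(A,\cK_\sigma)\le|A|$. Therefore, for all $A$ and $\sigma$,
\begin{equation}\label{eq:alg2}
 \dist(A,\cK_\sigma)\le c\bigl(\dist(A,\cK)+\dist(A,L_\sigma)\bigr)\,.
\end{equation}

\section{H\"older estimate: products of minors}

We first show that, up to a controlled error, the Jacobian is carried by a single permutation. It is essential for the sequel that both sides of the estimates refer to the same cube.

\begin{theorem}\label{theo:minors}
There are $\alpha\in(0,1)$ and $c>0$, depending only on $n_1,\dots,n_m$, with the following property. Let $u\in W^{1,N}(Q;\R^N)$, let $(E_\sigma)_{\sigma\in\fS}$ be a measurable partition of $Q$, and set
\begin{equation*}
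 M=\|Du\|_N\,,\qquad \eps=\Bigl\|\sum_{\sigma}\chi_{E_\sigma}\dist(Du,L_\sigma)\Bigr\|_N\,.
\end{equation*}
Then there is $\sigma\in\fS$ such that
\begin{equation}\label{eq:phase}
 \int_{Q\setminus E_\sigma}|\det Du|\dx\le c\int_Q(\det Du)_-\dx+cM^{N-\alpha}\eps^\alpha\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:jac}
 \int_Q\det Du\dx\le c\|Du\|_{N-1}^N+cM^{N-\alpha}\eps^\alpha\,.
\end{equation}
\end{theorem}

\begin{proof}
We have $\eps\le M$ and may assume $M>0$. If a homogeneous polynomial $P$ of degree $k$ vanishes on $L_\sigma$, then
\begin{equation}\label{eq:poly}
 |P(A)|\le c|A|^{k-1}\dist(A,L_\sigma)\,.
\end{equation}
Fix $i$ with $n=n_i\ge2$. Such an index exists by~\eqref{eq:dim}, and $n\le N-1$. In this proof $j$ and $j'$ range over the indices with $n_j=n_{j'}=n$.

\medskip

\noindent{\em Step 1: Two families of minors.}
Let $a_j(A)$ be the minor of $A$ with rows in the $j$-th block and columns in the $i$-th block. Let $b_j(A)$ be the complementary minor, taken with the sign it has in the Laplace expansion of $\det A$. If $A\in L_\sigma$ and $j\neq\sigma(i)$, then both submatrices contain a zero row. Hence, for $A\in L_\sigma$,
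\begin{equation}\label{eq:ab}
 a_j(A)\,b_{j'}(A)=\begin{cases}\det A&\text{if }j=j'=\sigma(i)\,,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
We write $a_j$ and $b_j$ also for $a_j(Du)$ and $b_j(Du)$. With the conjugate exponents $t=N/n$ and $t'=N/(N-n)$ we have $\|a_j\|_t\le cM^n$ and $\|b_j\|_{t'}\le cM^{N-n}$.

\medskip

\noindent{\em Step 2: Differential constraints.}
Let $\mu_{I,C}$ denote the minor with row set $I$ and column set $C$. If $I$ has $k\le N-1$ elements and $C=\{l_0<\dots<l_k\}$, then
\begin{equation}\label{eq:piola}
 \sum_{\nu=0}^k(-1)^\nu\partial_{l_\nu}\,\mu_{I,C\setminus\{l_\nu\}}(Du)=0
\end{equation}
in the sense of distributions. For smooth $u$ this says that $\bigwedge_{l\in I}\mathrm{d}u_l$ is closed, and the general case follows by approximation. Further, if $I$ is a union of blocks and $A\in L_\sigma$, then the nonzero entries of the rows in $I$ lie in a union of column blocks with the same number of elements as $I$. Thus a minor whose row set is a union of blocks, and whose column set is not, vanishes on every $L_\sigma$.

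Let $l$ lie outside the $i$-th block. We apply~\eqref{eq:piola} to the rows of $a_j$, with $C$ consisting of $l$ and the columns of $a_j$. Apart from $a_j$, all minors which occur use exactly $n-1$ columns of the $i$-th block. Since $n\ge2$, they vanish on every $L_\sigma$. By~\eqref{eq:poly} and H\"older's inequality there is a vector field $e$ with
\begin{equation*}
 \partial_la_j=\Div e\,,\qquad\|e\|_t\le cM^{n-1}\eps\,.
\end{equation*}
If $l$ lies in the $i$-th block, we argue in the same way with $b_j$. Now the other minors use exactly one column of the $i$-th block, and there is a vector field $e'$ with
\begin{equation*}
 \partial_lb_j=\Div e'\,,\qquad\|e'\|_{t'}\le cM^{N-n-1}\eps\,.
\end{equation*}
Theorem~\ref{theo:product} in the appendix, with $\theta=\eps/M$, yields
\begin{equation}\label{eq:prod}
 \bigl|\langle a_jb_{j'}\rangle_Q-\langle a_j\rangle_Q\langle b_{j'}\rangle_Q\bigr|\le c\rho\,,\qquad\rho=M^{N-\alpha}\eps^\alpha\,.
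\end{equation}
Since $\eps\le M$, we may use the same $\alpha$ for all $i$, and $M^{N-1}\eps\le\rho$.

\medskip

\noindent{\em Step 3: Conclusion.}
Let $E_{ij}$ be the union of the sets $E_\sigma$ with $\sigma(i)=j$. From~\eqref{eq:poly}, \eqref{eq:ab} and~\eqref{eq:prod} we obtain
\begin{equation}\label{eq:means}
 \Bigl|\int_{E_{ij}}\det Du\dx-\langle a_j\rangle_Q\langle b_j\rangle_Q\Bigr|\le c\rho\,,\qquad
 \bigl|\langle a_j\rangle_Q\langle b_{j'}\rangle_Q\bigr|\le c\rho\quad\text{if }j\ne j'\,.
\end{equation}
Both $n$ and $N-n$ are at most $N-1$, so that $|\langle a_j\rangle_Q\langle b_j\rangle_Q|\le c\|Du\|_{N-1}^N$. Summation over $j$ proves~\eqref{eq:jac}. For $j\ne j'$ the second part of~\eqref{eq:means} gives
\begin{equation*}
 \bigl|\langle a_j\rangle_Q\langle b_j\rangle_Q\bigr|\,\bigl|\langle a_{j'}\rangle_Q\langle b_{j'}\rangle_Q\bigr|
 =\bigl|\langle a_j\rangle_Q\langle b_{j'}\rangle_Q\bigr|\,\bigl|\langle a_{j'}\rangle_Q\langle b_j\rangle_Q\bigr|\le c\rho^2\,.
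\end{equation*}
Let $j(i)$ maximize $|\langle a_j\rangle_Q\langle b_j\rangle_Q|$. For all other $j$ this product is at most $c\rho$, and therefore
\begin{equation*}
 \int_{Q\setminus E_{i\,j(i)}}|\det Du|\dx\le 2\int_Q(\det Du)_-\dx+c\rho\,.
\end{equation*}
We do this for every $i$ with $n_i\ge2$. By~\eqref{eq:dim} an element of $\fS$ is determined by its values at these indices. Hence the intersection of the sets $E_{i\,j(i)}$ is contained in one of the sets $E_\sigma$, and~\eqref{eq:phase} follows.
\end{proof}

\section{Linear estimate: bounded distortion and proof of Theorem~\ref{theo:main}}

We begin with a cube on which no permutation dominates and show that there the error controls the entire gradient. This is first done for the exponent $N$ and then for nearby exponents. The general case will follow by a decomposition into such cubes.

We fix $K\ge1$ and $\gamma\in(0,2^{-N-1}]$. In the three lemmas below the constants depend only on $n_1,\dots,n_m$, $K$ and $\gamma$. We choose a Borel partition $(\cP_\sigma)_{\sigma\in\fS}$ of $\R^{N\times N}$ such that $\dist(A,\cK)=\dist(A,\cK_\sigma)$ for $A\in\cP_\sigma$, and abbreviate
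\begin{equation*}
 w=|Du|\,,\qquad d=\dist(Du,\cK)\le w\,,\qquad E_\sigma=\{Du\in\cP_\sigma\}\,.
\end{equation*}
Estimates on $Q$ carry over to any cube $R=x_R+\ell Q$, with mean values in place of integrals, by passing to $x\mapsto\ell^{-1}u(x_R+\ell x)$.

\begin{lemma}\label{lem:N}
Suppose that $u\in W^{1,N}(Q;\R^N)$ and $t\ge0$ satisfy
\begin{equation}\label{eq:hyp}
 |E_\sigma\cap\{w>t\}|\le1-\gamma\qquad\text{for all }\sigma\in\fS\,.
\end{equation}
Then $\|w\|_N\le c(t+\|d\|_N)$.
\end{lemma}

\begin{proof}
Set $M=\|w\|_N$ and $\eps=\|d\|_N\le M$.

\medskip

\noindent{\em Step 1: A reverse H\"older inequality.}
Comparing $Du$ with a closest point in $\cK$ we find
\begin{equation*}
 w^N\le K\det Du+cw^{N-1}d\,,\qquad\text{and hence}\qquad(\det Du)_-\le cw^{N-1}d\,.
\end{equation*}
Since $\dist(Du,L_\sigma)\le d$ on $E_\sigma$, Theorem~\ref{theo:minors} provides a $\sigma$ with
\begin{equation}\label{eq:minority}
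 \int_{Q\setminus E_\sigma}w^N\dx\le cM^{N-\alpha}\eps^\alpha\,,
\end{equation}
and it shows that $M^N\le c\|w\|_{N-1}^N+cM^{N-\alpha}\eps^\alpha$. We interpolate $L^{N-1}$ between $L^1$ and $L^N$ and use Young's inequality to obtain $M\le c\|w\|_1+c\eps$. Assumption~\eqref{eq:hyp} has not been used. Thus there is $c_1\ge1$ such that for every cube $R\subset Q$
\begin{equation*}
 \langle w^N\rangle_R^{1/N}\le c_1\langle w\rangle_R+c_1\langle d^N\rangle_R^{1/N}\,.
\end{equation*}
Choose $\kappa\in(0,1)$ with $c_1\kappa^{1-1/N}\le1/2$. If $|R\cap\{w>s\}|\le\kappa|R|$, then H\"older's inequality gives $\langle w\rangle_R\le s+\kappa^{1-1/N}\langle w^N\rangle_R^{1/N}$. Consequently
\begin{equation}\label{eq:dense}
 |R\cap\{w>s\}|\le\kappa|R|\qquad\text{implies}\qquad
 \langle w^N\rangle_R^{1/N}\le2c_1\bigl(s+\langle d^N\rangle_R^{1/N}\bigr)\,.
\end{equation}

\medskip

\noindent{\em Step 2: Propagation of smallness.}
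We assert that for $s>0$
\begin{equation}\label{eq:prop}
 |\{w\le s\}|\ge\gamma/2\qquad\text{implies}\qquad M\le c(s+\eps)\,.
\end{equation}
The proof is a covering argument of the type introduced by Krylov and Safonov~\cite{KS}. Let $\gamma'=5^{-N}\gamma/4$. After increasing $s$ by a multiple of $\eps$ we may assume that $\eps^N\le\gamma's^N$.

Suppose that $|\{w>s\}|>\kappa$, and let $x\in Q$ be a density point of $\{w\le s\}$. The proportion of $\{w>s\}$ in the cube $x+\ell(Q-x)\subset Q$ is continuous in $\ell\in(0,1]$. It tends to zero as $\ell\to0$ and exceeds $\kappa$ for $\ell=1$, so it equals $\kappa$ for some $\ell$. Vitali's covering lemma gives disjoint cubes $R_k\subset Q$ with
\begin{equation*}
 |R_k\cap\{w>s\}|=\kappa|R_k|\,,\qquad\sum_k|R_k|\ge2\gamma'\,.
\end{equation*}
Those with $\langle d^N\rangle_{R_k}>s^N$ have total measure at most $\gamma'$. On each of the others~\eqref{eq:dense} and Chebyshev's inequality show that $|R_k\cap\{w>\Lambda s\}|\le\kappa|R_k|/2$, where $\Lambda=4c_1(2/\kappa)^{1/N}$. We conclude that
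\begin{equation*}
 |\{s<w\le\Lambda s\}|\ge\kappa\gamma'/2\,.
\end{equation*}
The same argument applies with $\Lambda^js$ in place of $s$ as long as $|\{w>\Lambda^js\}|>\kappa$. The resulting sets are disjoint, and hence $|\{w>\Lambda^js\}|\le\kappa$ for some $j\le2/(\kappa\gamma')$. Now~\eqref{eq:prop} follows from~\eqref{eq:dense} with $R=Q$.

\medskip

\noindent{\em Step 3: Conclusion.}
By~\eqref{eq:minority} there is $c_2$ such that $|\{w>s\}\setminus E_\sigma|\le\gamma/2$ whenever $s>t+c_2M^{1-\alpha/N}\eps^{\alpha/N}$. For these $s$ assumption~\eqref{eq:hyp} gives $|\{w\le s\}|\ge\gamma/2$. By~\eqref{eq:prop},
\begin{equation*}
 M\le c\bigl(t+M^{1-\alpha/N}\eps^{\alpha/N}+\eps\bigr)\,,
\end{equation*}
and Young's inequality completes the proof.
\end{proof}

To lower the exponent we truncate at all levels and integrate over the level, as in the work of Lewis on very weak solutions~\cite{Lewis}. We use the following form of Lipschitz truncation, see~\cite[Proposition~A.1]{FJM} or~\cite[Section~3]{CDM}.

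\begin{theorem}\label{theo:trunc}
There is $c_0=c_0(N)\ge1$ such that for every $u\in W^{1,1}(Q;\R^N)$ and $\lambda>0$ one can find a Lipschitz map $v\colon Q\to\R^N$ with
\begin{equation*}
 \|Dv\|_\infty\le c_0\lambda\,,\qquad|\{u\ne v\}|\le\frac{c_0}\lambda\int_{\{|Du|>\lambda\}}|Du|\dx\,.
\end{equation*}
\end{theorem}

\begin{lemma}\label{lem:r}
There is $\delta_0\in(0,1/2]$ such that the following holds for all $r\in[N-\delta_0,N)$, with $c$ independent of $r$. If $u\in W^{1,r}(Q;\R^N)$ and $t\ge0$ satisfy~\eqref{eq:hyp}, then $\|w\|_r\le c(t+\|d\|_r)$.
\end{lemma}

\begin{proof}
We may assume that $t<\|w\|_r$. Set $\lambda_0=2c_0\|w\|_r/\gamma\ge t$, and for $\lambda\ge\lambda_0$ let $v$ be given by Theorem~\ref{theo:trunc}. Then $|\{u\ne v\}|\le\gamma/2$, and $Dv=Du$ a.e. on $\{u=v\}$. Hence $v$ satisfies~\eqref{eq:hyp} with $\gamma/2$ in place of $\gamma$. Moreover $\dist(Dv,\cK)\le c_0\lambda$, because $0\in\cK$. Lemma~\ref{lem:N} applied to $v$ gives
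\begin{align*}
 \int_{\{w\le\lambda\}}w^N\dx&\le\|Dv\|_N^N+\lambda^N|\{u\neq v\}|\\
 &\le ct^N+c\int_Q\min\{d,\lambda\}^N\dx+c\lambda^{N-1}\int_{\{w>\lambda\}}w\dx\,.
\end{align*}
We multiply by $(N-r)\lambda^{r-N-1}$ and integrate over $(\lambda_0,\infty)$. Since $N\ge3$ we have $r\ge2$, and Fubini's theorem yields
\begin{equation*}
 \int_Qw^N\max\{w,\lambda_0\}^{r-N}\dx\le ct^r+c\|d\|_r^r+c(N-r)\|w\|_r^r\,.
\end{equation*}
The set $\{w\ge\|w\|_r/2\}$ carries at least one half of the integral of $w^r$, and on this set $\max\{w,\lambda_0\}\le4c_0w/\gamma$. The left-hand side is therefore at least $\gamma\|w\|_r^r/(8c_0)$. If $\delta_0$ is small enough, the last term can be absorbed.
\end{proof}

We next raise the exponent by Gehring's method~\cite{Gehring}. Given $\delta\in(0,\delta_0]$ we set $r=N-\delta$. We call $\Psi\colon[0,\infty)\to[0,\infty)$ \emph{admissible} if $\Psi(0)=0$ and $\Psi(\lambda)=\lambda^r\psi(\lambda)$ for $\lambda>0$, where $\psi$ is positive and nondecreasing and $\lambda^{-2\delta}\psi(\lambda)$ is nonincreasing. Then $\psi$ is locally Lipschitz on $(0,\infty)$, and
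\begin{equation}\label{eq:doubling}
 \lambda\psi'(\lambda)\le2\delta\psi(\lambda)\quad\text{a.e.},\qquad
 \Psi(a\lambda)\le a^{N+1}\Psi(\lambda)\quad\text{for }a\ge1\,.
\end{equation}
For $h\ge0$ in $L^r(U)$, where $U$ has finite positive measure, integration over the set $\{h\ge\frac12\langle h^r\rangle_U^{1/r}\}$ shows that
\begin{equation}\label{eq:jensen}
 \Psi\bigl(\langle h^r\rangle_U^{1/r}\bigr)\le4\langle\Psi(h)\rangle_U\,.
\end{equation}

\begin{lemma}\label{lem:gehring}
There is $\delta\in(0,\delta_0]$ such that for $r=N-\delta$, all $u\in W^{1,r}(Q;\R^N)$ and all admissible $\Psi$
\begin{equation*}
 \int_Q\Psi(w)\dx\le c\Psi(\|w\|_r)+c\int_Q\Psi(d)\dx\,.
\end{equation*}
\end{lemma}

\begin{proof}
Condition~\eqref{eq:hyp} always holds for $t=2\|w\|_1$. By Lemma~\ref{lem:r} there is $c_3\ge1$, independent of $\delta$, such that for all cubes $R\subset Q$
\begin{equation}\label{eq:rh}
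 \langle w^r\rangle_R^{1/r}\le c_3\langle w\rangle_R+c_3\langle d^r\rangle_R^{1/r}\,.
\end{equation}
We may assume that $\lambda_0=\|w\|_r>0$. For $\lambda>\lambda_0$ let $R_k$ be the maximal dyadic cubes with $\langle w^r\rangle_{R_k}>\lambda^r$. They cover $\{w>\lambda\}$ up to a null set, and $\langle w^r\rangle_{R_k}\le2^N\lambda^r$. With $\beta=1/(4c_3)$ we infer from~\eqref{eq:rh} that
\begin{equation*}
 \frac\lambda2\le c_3\langle w\chi_{\{w>\beta\lambda\}}\rangle_{R_k}+c_3\langle d^r\chi_{\{d>\beta\lambda\}}\rangle_{R_k}^{1/r}\,.
\end{equation*}
One of the two terms is at least $\lambda/4$. This bounds $|R_k|$, and summation over $k$ gives
\begin{equation*}
 \int_{\{w>\lambda\}}w^r\dx\le c\lambda^{r-1}\int_{\{w>\beta\lambda\}}w\dx+c\int_{\{d>\beta\lambda\}}d^r\dx\,.
\end{equation*}
Replacing $\psi$ by its minimum with a positive constant preserves admissibility. By monotone convergence we may thus assume that $\psi$ is bounded, so that $\Psi(w)$ is integrable. We multiply by $\psi'(\lambda)$, integrate over $(\lambda_0,\infty)$ and use~\eqref{eq:doubling} to obtain
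\begin{equation*}
 \int_Q\Psi(w)\dx-\Psi(\lambda_0)\le c\delta\int_Q\Psi(w)\dx+c\int_Q\Psi(d)\dx\,.
\end{equation*}
Here $c$ does not depend on $\delta$ or $\Psi$, and it suffices to choose $\delta$ with $c\delta\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We shall show that for a suitable $\delta$ and every $u\in W^{1,r}(\Omega;\R^N)$, $r=N-\delta$, there is $\sigma\in\fS$ such that
\begin{equation}\label{eq:modular}
 \int_\Omega\Psi(\dist(Du,\cK_\sigma))\dx\le c\int_\Omega\Psi(d)\dx\qquad\text{for all admissible }\Psi\,.
\end{equation}

\medskip

\noindent{\em Step 1: The cube.}
Let $\Omega=Q$ and let $\delta$ be as in Lemma~\ref{lem:gehring}. We choose $\sigma$ such that $|E_\sigma|$ is maximal and set $B=Q\setminus E_\sigma$. The maximal dyadic cubes $R_k\subset Q$ with $|B\cap R_k|>\gamma|R_k|$ are disjoint and cover $B$ up to a null set. We assert that
\begin{equation*}
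 |E_\tau\cap R_k|\le(1-\gamma)|R_k|\qquad\text{for all }\tau\in\fS\,.
\end{equation*}
For $\tau=\sigma$ this holds by definition. For $\tau\ne\sigma$ it follows from the choice of $\sigma$ if $R_k=Q$, and from $|B\cap R_k|\le2^N\gamma|R_k|\le|R_k|/2$ otherwise. Thus Lemma~\ref{lem:r} applies on $R_k$ with $t=0$. Together with Lemma~\ref{lem:gehring}, \eqref{eq:doubling} and~\eqref{eq:jensen} it gives
\begin{equation*}
 \langle\Psi(w)\rangle_{R_k}\le c\Psi\bigl(\langle d^r\rangle_{R_k}^{1/r}\bigr)+c\langle\Psi(d)\rangle_{R_k}\le c\langle\Psi(d)\rangle_{R_k}\,.
\end{equation*}
We multiply by $|R_k|$ and sum over $k$. Since $\dist(Du,\cK_\sigma)$ equals $d$ on $E_\sigma$ and is at most $w$ on $B$, this proves~\eqref{eq:modular}.

\medskip

\noindent{\em Step 2: Product charts.}
Flattening the boundary locally, we write each $\Omega_i$ as a finite union of images of $(0,1)^{n_i}$ under orientation preserving bi-Lipschitz maps. Taking products, we write $\Omega$ as a finite union of open sets $U_l=\Phi_l(Q)$, where $\Phi_l$ is bi-Lipschitz, $D\Phi_l\in L_{\id}$ and $\det D\Phi_l>0$ a.e. We fix $\gamma\le2^{-N-1}$ such that $|\Phi_l^{-1}(U_l\cap U_k)|\ge2\gamma$ whenever $U_l\cap U_k\ne\emptyset$.

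Multiplication by $D\Phi_l$ from the right maps each $L_\sigma$ onto itself. It maps $\cK$ into the cone $\cK'$ belonging to a larger constant $K'=K'(K,\Omega)$. For $u_l=u\circ\Phi_l$ the chain rule gives
\begin{equation*}
 \dist(Du_l,\cK')\le c\,d\circ\Phi_l\,,\qquad\dist(Du,L_\sigma)\circ\Phi_l\le c\dist(Du_l,L_\sigma)\,,
\end{equation*}
and $|Du_l|$ is comparable to $w\circ\Phi_l$. Let $\delta$ be the number which Lemma~\ref{lem:gehring} associates with $K'$ and $\gamma$. By Step~1 and~\eqref{eq:alg2} there are $\sigma_l\in\fS$ with
\begin{equation}\label{eq:local}
 \int_{U_l}\Psi(\dist(Du,\cK_{\sigma_l}))\dx\le c\int_\Omega\Psi(d)\dx\qquad\text{for all admissible }\Psi\,.
\end{equation}

\medskip

\noindent{\em Step 3: Global estimate.}
If all $\sigma_l$ agree, then~\eqref{eq:modular} follows. Otherwise, since $\Omega$ is connected, there are $k$, $l$ with $U_k\cap U_l\ne\emptyset$ and $\sigma_k\ne\sigma_l$. From~\eqref{eq:alg1} and~\eqref{eq:local} with $\Psi(\lambda)=\lambda^r$ we obtain
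\begin{equation}\label{eq:overlap}
 \|w\|_{L^r(U_k\cap U_l)}\le c\|d\|_{L^r(\Omega)}\,.
\end{equation}
Whenever~\eqref{eq:overlap} holds for an intersecting pair, Chebyshev's inequality and the choice of $\gamma$ show that $|Du_l|\le t=c\|d\|_{L^r(\Omega)}$ on a set of measure at least $\gamma$. Then $u_l$ satisfies~\eqref{eq:hyp}, and Lemma~\ref{lem:r} gives $\|w\|_{L^r(U_l)}\le c\|d\|_{L^r(\Omega)}$. This bound passes in the same way to each chart which meets $U_l$, and after finitely many steps it holds on all charts. We apply Lemma~\ref{lem:gehring} to every $u_l$ and use~\eqref{eq:doubling} and~\eqref{eq:jensen} to conclude that
\begin{equation*}
 \int_\Omega\Psi(w)\dx\le c\Psi\bigl(\|d\|_{L^r(\Omega)}\bigr)+c\int_\Omega\Psi(d)\dx\le c\int_\Omega\Psi(d)\dx\,.
\end{equation*}
In this case~\eqref{eq:modular} holds for every $\sigma$.

\medskip

\noindent{\em Step 4: Mixed growth.}
Set $h=\dist(Du,\cK_\sigma)$. If $g=0$ we take $\Psi(\lambda)=\lambda^p$, $F=h$ and $G=0$, and the case $f=0$ is analogous. Otherwise we define $\Lambda>0$ by $\Lambda^{q-p}\|f\|_{L^p(\Omega)}^p=\|g\|_{L^q(\Omega)}^q$. The function $\Psi(\lambda)=\min\{\Lambda^{q-p}\lambda^p,\lambda^q\}$ is admissible. For $F=h\chi_{\{h>\Lambda\}}$ and $G=h\chi_{\{h\le\Lambda\}}$ we obtain from~\eqref{eq:modular}
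\begin{equation*}
 \Lambda^{q-p}\|F\|_{L^p(\Omega)}^p+\|G\|_{L^q(\Omega)}^q=\int_\Omega\Psi(h)\dx
 \le c\Lambda^{q-p}\|f\|_{L^p(\Omega)}^p+c\|g\|_{L^q(\Omega)}^q\,.
\end{equation*}
The two terms on the right are equal, and~\eqref{eq:mixed} follows.
\end{proof}

\section{Applications and counterexamples}\label{sec:appl}

\subsection{Distance to split maps}
We write $x=(x^1,\dots,x^m)$ and $u=(u^1,\dots,u^m)$ for the components in the spaces $V_i$. A map $v$ is \emph{split} if there is $\sigma\in\fS$ such that $v^{\sigma(i)}$ depends only on $x^i$ for every $i$.

\begin{corollary}
Let $\Omega$, $K$ and $\delta$ be as in Theorem~\ref{theo:main}, and let $|p-N|\le\delta$. For every $u\in W^{1,p}(\Omega;\R^N)$ there is a split map $v\in W^{1,p}(\Omega;\R^N)$ with
\begin{equation*}
 \|u-v\|_{L^p(\Omega)}\le c\|\dist(Du,\cK)\|_{L^p(\Omega)}\,.
\end{equation*}
\end{corollary}

\begin{proof}
Let $\sigma$ attain the minimum in~\eqref{eq:main}, and let $v^{\sigma(i)}(x^i)$ be the mean of $u^{\sigma(i)}$ with respect to the other variables. The derivatives of $u^{\sigma(i)}$ in these variables are bounded by $\dist(Du,L_\sigma)$. We apply Poincar\'e's inequality in each of the factors $\Omega_j$, $j\ne i$, and then use~\eqref{eq:main}.
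\end{proof}

The $L^p$ norm of $u-v$ cannot be replaced by the $W^{1,1}$ norm. This is shown by a sequence of uniformly Lipschitz, volume preserving maps in the introduction of~\cite{KMSX26}.

\subsection{The exponent}
The number $\delta$ in Theorem~\ref{theo:main} has to tend to zero as $K\to\infty$. We use a staircase laminate, a device introduced by Faraco~\cite{Faraco}.

\begin{proposition}
Suppose that $\fS\ne\{\id\}$ and $p\in[1,\infty)$, $p\ne N$. If $K$ is sufficiently large, then there is no constant $c$ such that~\eqref{eq:main} holds for all Lipschitz maps.
\end{proposition}

\begin{proof}
Set $\theta=2^{-p/N}$ and $s=(1-2\theta)/(1-\theta)\ne0$, so that $1=2\theta+s(1-\theta)$. Let $J=\diag(\operatorname{sign}s,1,\dots,1)$ and
\begin{equation*}
 A_l=J\diag(2,\dots,2,s,1,\dots,1)\,,\qquad l=1,\dots,N\,,
\end{equation*}
with $s$ in position $l$. Since $\det A_l>0$, all $A_l$ belong to $\cK_{\id}$ if $K$ is large. Starting from $J$ we split the diagonal entries one after the other, multiplying the entry by $2$ with probability $\theta$ and by $s$ with probability $1-\theta$, and continuing only in the first case. Each splitting is in a rank-one direction. After $k$ rounds we obtain the laminate of finite order
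\begin{equation*}
 \nu_k=\theta^{Nk}\delta_{2^kJ}+\sum_{j=0}^{k-1}\sum_{l=1}^N\theta^{Nj+l-1}(1-\theta)\,\delta_{2^jA_l}
\end{equation*}
with barycenter $J$. By~\cite[Lemma~3.2]{MS}, on any ball $B$ there is a Lipschitz map $v_k$ with boundary values $Jx$ whose gradient lies a.e. in arbitrarily small neighborhoods of the atoms of $\nu_k$, with volume fractions given by their weights. Since $\theta^N2^p=1$, we can achieve
\begin{equation*}
 \int_B\dist^p(Dv_k,\cK_{\id})\dx\le c\,,\qquad\int_B|Dv_k|^p\dx\ge k/c\,,
\end{equation*}
with $c$ independent of $k$.

Choose $\tau\in\fS\setminus\{\id\}$, a matrix $S\in L_\tau\cap\SO(N)$, and two balls $B_1,B_2\subset\Omega$ with disjoint closures. Fix a Lipschitz map which equals $Jx$ on $B_1$ and $SJx$ on $B_2$. We define $u_k$ by replacing it with the corresponding maps $v_k$ on $B_1$ and $Sv_k$ on $B_2$. Then $\dist(Du_k,\cK)$ is bounded in $L^p(\Omega)$. Every $\sigma$ differs from $\id$ or from $\tau$, and~\eqref{eq:alg1} on the respective ball shows that $\|\dist(Du_k,L_\sigma)\|_{L^p(\Omega)}\to\infty$.
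\end{proof}

\subsection{The factors and the domain}
Condition~\eqref{eq:dim} is necessary. In~\cite{KMSX26} an area preserving bi-Lipschitz map of a rectangle is constructed which is not split, although its differential is split almost everywhere. Its product with the identity in the remaining variables violates~\eqref{eq:main} for large $K$.

The product structure of $\Omega$ is needed as well, even for convex domains and $p=N$. Let $m=n_1=n_2=2$ and identify $\R^4$ with $\mathbb{C}^2$. Let $\Omega$ be the interior of the convex hull of $(0,0)$, $(1,1)$ and the ball of radius $1/4$ around $(1/2,1/2)$. For $(z,\zeta)\in\Omega$ the numbers $\operatorname{Re}z$, $\operatorname{Re}\zeta$, $|z|$ and $|\zeta|$ agree up to a factor of $4$, and the same is true for $1-z$ and $1-\zeta$. Choose a smooth function $\chi=\chi(\operatorname{Re}z)$ which equals one for $\operatorname{Re}z\le1/3$ and zero for $\operatorname{Re}z\ge2/3$. For $\eta\in(0,1)$ set
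\begin{equation*}
 u_\eta(z,\zeta)=\chi\Bigl(\frac1{z+\eta},\frac1{\zeta+\eta}\Bigr)+(1-\chi)\Bigl(\fr_placeholder\Bigr)\,.
\end{equation*}
Here the second bracket stands for the pair $\bigl((1+\eta-\zeta)^{-1},(1+\eta-z)^{-1}\bigr)$. In the strip $1/3\le\operatorname{Re}z\le2/3$ the gradients are uniformly bounded. Outside the strip they lie in $\cK$ for some $K$ independent of $\eta$, with different permutations on the two sides. As $\eta\to0$, the $L^4$ norm of $Du_\eta$ diverges near both vertices. By~\eqref{eq:alg1} the left-hand side of~\eqref{eq:main} diverges, whereas the right-hand side stays bounded.

\appendix
\section{Haar projections}

The next theorem is a version on a cube, without boundary conditions, of the compensated compactness estimates in~\cite{M99,LMM}. As we need neither their sharp exponents nor Riesz transforms, a short proof can be given.

\begin{theorem}\label{theo:product}
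Let $t,t'\in(1,\infty)$ be conjugate exponents, $A,B\ge0$ and $\theta\in[0,1]$. Suppose that $a\in L^t(Q)$ and $b\in L^{t'}(Q)$ satisfy $\|a\|_t\le A$ and $\|b\|_{t'}\le B$. Assume that for every $k\in\{1,\dots,N\}$ there is a vector field $e$ such that, in the sense of distributions in $Q$,
\begin{equation*}
 \partial_ka=\Div e\,,\quad\|e\|_t\le\theta A\,,\qquad\text{or}\qquad
 \partial_kb=\Div e\,,\quad\|e\|_{t'}\le\theta B\,.
\end{equation*}
Then $|\langle ab\rangle_Q-\langle a\rangle_Q\langle b\rangle_Q|\le c\,\theta^\alpha AB$, where $c$ and $\alpha\in(0,1)$ depend only on $N$ and $t$.
\end{theorem}

\begin{proof}
Let $h^0=\chi_{(0,1)}$, $h^1=\chi_{(0,1/2)}-\chi_{(1/2,1)}$, and $h^\omega(x)=\prod_lh^{\omega_l}(x_l)$ for $\omega\in\{0,1\}^N\setminus\{0\}$. For a function $\varphi$ on $Q$ and a dyadic cube $R=x_R+\ell_RQ\subset Q$ we set $\varphi_R(x)=\varphi((x-x_R)/\ell_R)$ on $R$ and $\varphi_R=0$ elsewhere. We use the Paley--Burkholder inequality~\cite{Burkholder}: for $1<s<\infty$ the $L^s$ norm of a sum of martingale differences is equivalent to the $L^s$ norm of its square function. In particular the projections
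\begin{equation*}
 P_\omega v=\sum_R\langle vh^\omega_R\rangle_R\,h^\omega_R
\end{equation*}
are bounded on $L^s(Q)$, and
\begin{equation*}
 \langle ab\rangle_Q-\langle a\rangle_Q\langle b\rangle_Q=\sum_\omega\langle b\,P_\omega a\rangle_Q\,,\qquad
 \langle b\,P_\omega a\rangle_Q=\langle a\,P_\omega b\rangle_Q\,.
\end{equation*}
Fix $\omega$ and $k$ with $\omega_k=1$. By symmetry we may assume that the first alternative holds for this $k$, and it suffices to show that $\|P_\omega a\|_t\le c\,\theta^\alpha A$.

\medskip

\noindent{\em Step 1: Replacing the Haar function.}
For $\varphi$ with mean zero and a dyadic step function $v$ we define the finite sum $T_\varphi v=\sum_R\langle vh^\omega_R\rangle_R\,\varphi_R$. Let $\eta\in(0,1/8]$. Suppose that $|\varphi|\le H$ and that $\varphi$ has Lipschitz constant at most $H/\eta$ on each open dyadic cube of side $1/2$. We assert that
\begin{equation}\label{eq:T}
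 \|T_\varphi\|_{L^s\to L^s}\le c_sH|\log\eta|\quad(1<s<\infty)\,,\qquad
 \|T_\varphi\|_{L^2\to L^2}\le c|\log\eta|\,\|\varphi\|_2+cH\eta\,.
\end{equation}
Write $\varphi=\sum_{j\ge1}\varphi^{(j)}$ as the sum of its dyadic martingale differences. Then
\begin{equation*}
 \|\varphi^{(j)}\|_\infty\le cH\min\{1,2^{-j}/\eta\}\,,\qquad\|\varphi^{(j)}\|_2\le\|\varphi\|_2\,.
\end{equation*}
For fixed $j$ the terms of $T_{\varphi^{(j)}}v$ with $\ell_R=2^{-\nu}$ form a martingale difference of generation $\nu+j$. Its modulus is at most $\|\varphi^{(j)}\|_\infty$ times the modulus of the corresponding part of $P_\omega v$. The square function inequality and orthogonality give
\begin{equation*}
 \|T_{\varphi^{(j)}}v\|_s\le c_s\|\varphi^{(j)}\|_\infty\|v\|_s\,,\qquad
 \|T_{\varphi^{(j)}}v\|_2\le\|\varphi^{(j)}\|_2\|v\|_2\,.
\end{equation*}
We sum over $j$, splitting the second sum at $2^{-j}=\eta^2$, and obtain~\eqref{eq:T}.

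\medskip

\noindent{\em Step 2: A test function.}
Choose $\phi^0,\phi^1\in C_c^\infty(0,1)$ which agree with $h^0$, $h^1$ outside the $\eta$-neighborhood of $\{0,1/2,1\}$, such that $\phi^1$ has mean zero and their derivatives of order $j\le2$ are bounded by $c\eta^{-j}$. The function
\begin{equation*}
 \xi(x)=\int_0^{x_k}\phi^1(y)\,\mathrm{d}y\ \prod_{l\ne k}\phi^{\omega_l}(x_l)
\end{equation*}
belongs to $C_c^\infty(Q)$. Step~1 applies to $\varphi=h^\omega-\partial_k\xi$ with $H=c$ and $\|\varphi\|_2\le c\eta^{1/2}$. It also applies to each $\partial_l\xi$, with $H=c/\eta$. By~\eqref{eq:T} and the Riesz--Thorin theorem there is $\beta=\beta(t)\in(0,1)$ with
\begin{equation*}
 \|T_\varphi v\|_{t'}\le c\eta^\beta\|v\|_{t'}\,,\qquad\|T_{\partial_l\xi}v\|_{t'}\le c\eta^{-2}\|v\|_{t'}\,.
\end{equation*}
The function $\Xi=\sum_R\ell_R\langle vh^\omega_R\rangle_R\,\xi_R$ lies in $C_c^\infty(Q)$. It satisfies $\partial_l\Xi=T_{\partial_l\xi}v$ and $P_\omega v=T_\varphi v+\partial_k\Xi$. Testing $\partial_ka=\Div e$ with $\Xi$ we find
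\begin{equation*}
 |\langle v\,P_\omega a\rangle_Q|=\bigl|\langle a\,T_\varphi v\rangle_Q+\langle e\cdot D\Xi\rangle_Q\bigr|
 \le c(\eta^\beta+\eta^{-2}\theta)A\|v\|_{t'}\,.
\end{equation*}
Dyadic step functions are dense in $L^{t'}(Q)$. We choose $\eta=\theta^{1/4}/8$, or let $\eta\to0$ if $\theta=0$, and obtain the assertion.
\end{proof}

\end{document}
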